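\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newenvironment{parts}{\begin{enumerate}[label=\textup{\alph*)},leftmargin=2em,itemsep=.6ex]}{\end{enumerate}}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Bin}{Bin}

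\title[Nonlinear Eigenvector Preferential Attachment]{Persistent Hubs and a Cascade of Phase Transitions in Nonlinear Eigenvector Preferential Attachment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the almost-sure asymptotics of growing graphs in which each new vertex chooses $m$ neighbors according to the $p$th power of their eigenvector centrality, possibly mixed with uniform selection. For every $m\ge1$ and every $0<p<2$, however small, a unique persistent hub emerges. Its degree is asymptotic to an explicit constant times $t^{1/\theta}$, where $\theta=K-pK(K-1)/4$ and $K=\lceil 2/p\rceil$. The model has infinitely many phase transitions, at $p=2/k$. Between them, under pure centrality attachment, almost all vertices lie at distance exactly $K$ from the hub. At the transitions, which include the linear rule, two distances coexist and the degree law changes. We find both laws and the order of every $\ell_s$ norm of the Perron vector. For $m=1$ the results hold for all $p>0$, whereas for $m\ge2$ and $p>2$ several hubs can coexist.
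\end{abstract}
\maketitle

\section{Introduction}
In the Barab\'asi--Albert model~\cite{BA}, a newcomer links to a vertex with probability proportional to its degree. Adami, Ebadi, and Nattagh-Najafi~\cite{AEN} replaced degree by eigenvector centrality. In their simulations one vertex takes over and the others form a few layers around it, a shape they called a \emph{dandelion}. Dey~\cite{Dey} proved this picture for trees, showing that a unique hub persists and finding the constant in its $t^{2/3}$ growth, together with the distance and degree laws.

Is the dandelion a feature of eigenvector centrality, or only of the linear rule? For degrees, the corresponding question was raised by Krapivsky, Redner, and Leyvraz~\cite{KRL}, and the linear behavior is fragile. With weight $d^p$ and $p<1$, the maximum degree is only polylogarithmic, and for $p<1/2$ the leader changes infinitely often~\cite{DM,BB}. For $p>1$, Oliveira and Spencer~\cite{OS} proved that the limiting tree has a single vertex of infinite degree and changes its structure at each $p=1+1/k$.

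We answer the question for the weight $v_u^p$, where $v$ is the Perron vector. Powers are the natural class here, since they are the only positive continuous weights whose ratios do not depend on the normalization of $v$. The outcome differs sharply from the degree case. An arbitrarily weak preference already produces a unique persistent hub of polynomial degree. The number of layers around it jumps at each $p=2/k$, and the linear model sits exactly on one of these transitions.

The closest earlier result is~\cite{Dey}, which treats $p=m=1$. That paper also announces work on the linear rule with $m\ge2$, and we claim no priority for that special case. We take three ideas from it: comparing the eigenvalue with a degree moment, eliminating the exterior of a finite core by a Schur complement, and balancing shell sizes. Its estimates rely on the identity $\sum_ud_uv_u=\la\sum_uv_u$, which is tied to the linear rule, and on the tree recursion for $v$. Section~\ref{ssec:heu} explains what replaces them.

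\subsection{Model}
Fix an integer $m\ge1$, an exponent $p>0$, and $\alpha\in(0,1]$, and put $\beta=1-\alpha$. The seed $G_{t_0}$ is any connected simple graph on $[t_0]$, with $t_0\ge\max\{m,2\}$. Let $\la_t$ be the largest adjacency eigenvalue of $G_t$, and let $v(t)$ be its positive eigenvector of Euclidean norm one. Define
\[
Z_s(t)=\sum_{u\le t}v_u(t)^s,\qquad b_t(u)=\frac{v_u(t)^p}{Z_p(t)},\qquad a_t(u)=\alpha b_t(u)+\frac\beta t .
\]
Vertex $t+1$ is joined to $m$ distinct vertices, drawn successively from $a_t$ without replacement. The model of~\cite{AEN} has $p=\alpha=1$. We write $d_u(t)$ for degrees, and $D_t^\star\ge D_t^{\star\star}$ for the two largest degrees.

The limits involve the quantities
\[
K=\Big\lceil\frac2p\Big\rceil,\qquad \theta_k=k-\frac{pk(k-1)}4,\qquad
\ell_k(t)=\frac{\la_t^{2\theta_k}}{\theta_1\cdots\theta_k},\qquad
\zeta(s)=\sum_{j\ge0}(2-s-jp)_+ ,
\]
with $\ell_0=1$. Note that $0=\theta_0<\theta_1<\dots<\theta_K$. Call $p$ \emph{critical} if $2/p$ is an integer. Set $\iota=1$ in that case and $\iota=0$ otherwise. With $\mu(x)=\E[\Bin(m,x)^p]$, let $q\in(0,\alpha]$ be the unique solution of
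\begin{equation}\label{eq:q}
q+\iota\,\frac{\mu(q)}{m\theta_K}=\alpha .
\end{equation}
Thus $q=\alpha$ unless $p$ is critical.

\subsection{Main result}
\begin{thm}\label{thm:main}
Suppose that $p<2$ or $m=1$. With probability one, the following hold as $t\to\infty$.
\begin{parts}
\item \emph{(Persistence and growth.)} One random vertex $h$ is eventually the unique maximizer of both degree and centrality, and
\[
D_t^\star\sim\la_t^2\sim\big(mq\,\theta_1\cdots\theta_K\,t\big)^{1/\theta_K}.
\]
Moreover $D_t^{\star\star}\sim\frac2{2-p}\la_t^{2-p}$ if $p<2$, and $D_t^{\star\star}=O(\log t)$ otherwise.
\item \emph{(Spectral localization.)} Both $v_h(t)^2$ and $\sum_{u\sim h}v_u(t)^2$ tend to $1/2$. For every $s>0$, we have $Z_s(t)\asymp\la_t^{\zeta(s)}$.
\item \emph{(Distances.)} Let $L_k(t)$ be the set of vertices at distance $k$ from $h$. Then
\[
|L_k(t)|\sim\ell_k(t)\quad(0\le k<K),\qquad |L_K(t)|/t\to1-(1-q)^m .
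\]
If $\alpha=1$, then also $|L_{K+1}(t)|/t\to(1-q)^m$.
\item \emph{(Typical degree.)} Put $\rho_j=m\beta+\iota j^p/\theta_K$. For every $k\ge0$, the fraction of vertices of degree $m+k$ tends to
\[
\sum_{j=0}^m\binom mjq^j(1-q)^{m-j}\frac{\rho_j^k}{(1+\rho_j)^{k+1}},\qquad\text{where }0^0=1.
\]
\end{parts}
\end{thm}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part~a) follows from Proposition~\ref{prop:core} and Theorems~\ref{thm:hub}, \ref{thm:sharp}, and~\ref{thm:degree}. Part~b) follows from Proposition~\ref{prop:scales} and Theorem~\ref{thm:hub}. Parts~c) and~d) are proved in Theorems~\ref{thm:sharp} and~\ref{thm:degree}.
\end{proof}

The growth exponent $1/\theta_K$ is continuous in $p$, has a corner at every critical value, and is asymptotic to $p$ as $p\downarrow0$. For $\alpha=1$, the first phases are as follows.
\begin{center}
\begin{tabular}{lcccc}
\toprule
Range of $p$ & $(2,\infty)$, $m=1$ & $(1,2)$ & $(2/3,1)$ & $(1/2,2/3)$\\
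\midrule
Exponent of $D_t^\star$ & $1$ & $2/(4-p)$ & $2/(6-3p)$ & $1/(4-3p)$\\
Typical distance to $h$ & $1$ & $2$ & $3$ & $4$\\
\bottomrule
\end{tabular}
\end{center}

\begin{rem}[The linear rule]
At $p=1$ we have $K=2$, $\theta_2=3/2$, and $q=3\alpha/5$, so $\la_t^3\sim9m\alpha t/10$. For $m=1$ this constant and the degree law are those of~\cite{Dey}. For $\alpha=1$, twice the mean of the limiting law in~c) is $4+2(2/5)^m$. This is $4.8$ for $m=1$ and $4.32$ for $m=2$. The average path lengths estimated in~\cite{AEN} are $4.78\pm0.04$ and $4.30\pm0.03$.
\end{rem}

For trees we can also describe the layers beyond the typical one.
\begin{cor}\label{cor:tree}
Let $m=\alpha=1$ and $p>0$, and let the seed be a tree. Almost surely $|L_k(t)|\sim\ell_k(t)$ for $k<1+4/p$, and $|L_k(t)|\asymp\log t$ if $k=1+4/p$. Only finitely many vertices are ever at distance greater than $1+4/p$ from $h$, so the infinite tree has finite diameter. If $p$ is not critical, all but $o(t^2)$ pairs of vertices are at distance exactly $2\lceil2/p\rceil$.
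\end{cor}

The threshold $2$ in Theorem~\ref{thm:main} cannot be raised. We do not treat the boundary case $p=2$, $m\ge2$.
\begin{prop}\label{prop:coexist}
If $m\ge2$, $p>2$, and $\alpha=1$, then with positive probability $m$ fixed vertices all have degree $(1+o(1))t$.
\end{prop}

\subsection{Heuristics and proof strategy}\label{ssec:heu}
Suppose that a hub of degree $H\approx\la^2$ has formed. A vertex at distance $k$ has about $\la^{-k}$ times its centrality. The process therefore resembles a depth-weighted tree~\cite{LMW} whose weights steepen as it grows. Using $H$ as a clock gives
\[
\frac{d|L_{k+1}|}{dH}\approx H^{-pk/2}|L_k|,
\]
which is solved by $\ell_k$. The shells increase in order of magnitude as long as $pk<2$. Hence $t\asymp\ell_K$, and shells $K$ and $K+1$ are comparable exactly when $p$ is critical. Three arguments make this rigorous.

First, we obtain localization from a Lyapunov function. Let $Q$ be the $\ell_{1+2/p}$ norm of the degree sequence. This exponent makes H\"older's inequality an equality in the drift of $\la^2$. We show that the adjacency matrix acts approximately like that of a union of stars, as it does for degree-based attachment~\cite{FFF}. Then $\log(Q/\la^2)$ is a supermartingale up to summable errors, and only finitely many vertices can compete for the lead.

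Second, we exclude ties. Noise should drive the process away from an unstable balance, as in~\cite{Pem} and~\cite[Section~4]{Dey}. For small $p$, however, the outer shells of two competitors can exert a bias much larger than the noise. We construct a slowly moving balance point that cancels this bias. The logarithm of its Rayleigh defect then grows faster than is possible.

Third, we handle cycles. For $s<2$, younger neighbors contribute negligibly to the Perron vector in $\ell_s$. Lowering $s$ in steps of $p$ expresses the vector through paths that run backward in time to the hub, and these paths can be counted.

\subsection{Notation and probability conventions}
The \emph{parents} of $u$ are its neighbors with smaller labels, and its other neighbors are its \emph{children}. Every vertex has at most $t_0$ parents. Let $P_{uw}=1$ if $w$ is a parent of $u$, and $P_{uw}=0$ otherwise. The adjacency matrix is $A=P+P^\top$. Let $\chi=\chi_t$ be the indicator vector of the parents of $t+1$. We write $\E_t$ for expectation given the history $\cF_t$, put $\Delta X_t=X_{t+1}-X_t$, and define
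\[
\pi_t(u)=\E_t\chi_u,\qquad \pi_t(u,w)=\E_t\chi_u\chi_w\quad(u\ne w),\qquad \kappa_t=\sum_ub_t(u)v_u(t)^2=\frac{Z_{2+p}(t)}{Z_p(t)}.
\]
Coordinates of unborn vertices are zero, and we often omit $t$. For all $s>0$, $\norm f_s^s=\sum_u|f_u|^s$. Norms without a subscript are Euclidean or operator norms.

The constants $c,C>0$ are deterministic and may change from line to line. The symbols $\lesssim$, $\asymp$, $O$, and $o$ refer to almost every path as $t\to\infty$, and their constants may be random. They are uniform over vertices and over the possible values of $\chi_t$, so they may be used inside $\E_t$. When a process depends on a random vertex or finite set, we apply the next lemma to each deterministic choice and intersect countably many events of probability one. Each $\cF_t$ is finite, so integrability is automatic.

\begin{lem}\label{lem:mart}
The following hold almost surely.
\begin{parts}
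\item Let $X_t$ be adapted, with initial value zero and $0\le\Delta X_t\le C$, and let $\widehat X_t=\sum_{\tau<t}\E_\tau\Delta X_\tau$. For each $\eps>0$, $|X_t-\widehat X_t|\le\eps\widehat X_t+O(1)$. For a family indexed by $u\in\mathbb N$ with a common $C$, this holds uniformly in $u\le t$ with $O(\log t)$ in place of $O(1)$.
\item A martingale $M$ converges if its predictable variation $\ip M_t$ is bounded, and is $o(\ip M_t)$ otherwise.
\item Let $\varphi$ be continuous and strictly decreasing, with $\varphi(x_*)=0$. If an adapted process satisfies $|X_t|\lesssim1$, $|\Delta X_t|\lesssim1/t$, and $\E_t\Delta X_t=w_t(\varphi(X_t)+o(1))$ with $w_t\asymp1/t$, then $X_t\to x_*$.
\end{parts}
\end{lem}
\begin{proof}
In~a) we may assume $C=1$ and $\eps\le1$. Then $\exp(\pm\eps(X_t-\widehat X_t)-\eps^2\widehat X_t)$ are supermartingales, so $\sup_t(|X_t-\widehat X_t|-\eps\widehat X_t)$ exceeds $x$ with probability at most $2e^{-\eps x}$. For a family, take $x=2\eps^{-1}\log u$ and use Borel--Cantelli. Part~b) is in~\cite[Chapter~12]{Wil}. In~c), the martingale part converges by~b). At distance at least $\eps$ from $x_*$, the drift points toward $x_*$ and has size $\gtrsim1/t$. Thus $X_t$ comes within $\eps$ of $x_*$ at arbitrarily late times, and late excursions cannot reach distance $2\eps$.
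\end{proof}

\subsection{Organization of the paper}
Section~\ref{sec:growth} shows that $\la_t$ grows polynomially. Section~\ref{sec:core} finds the finite set of competitors and the orders of all norms of $v$. Section~\ref{sec:comp} shows that only one competitor survives. Section~\ref{sec:sharp} computes the limits, and Section~\ref{sec:coexist} proves Proposition~\ref{prop:coexist}. In Sections~\ref{sec:growth}--\ref{sec:sharp} we assume that $p<2$ or $m=1$.

\section{Spectral inequalities and polynomial growth}\label{sec:growth}
\begin{lem}\label{lem:spec}
The following bounds are deterministic.
\begin{parts}
\item For $s>0$, $\norm{Pf}_s^s\le C\sum_ud_u|f_u|^s$. Also $D^\star\le\la^2\le C\sum_ud_uv_u^2$, and a subgraph of maximum degree $d$ has adjacency norm at most $C\sqrt d$. If $u\sim w$, then $\la^{-1}\le v_w/v_u\le\la$.
\item $\sum_u\chi_uv_u^2\le\Delta\la_t^2\le2m$ and $\Delta\log\la_t^2\ge2\sum_u\chi_uv_u^2/(\la_t^2+2m)$.
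\item For $0<s<2$, $\norm{P^\top v/\la}_s^s\le C\la^{-c}Z_s$.
\end{parts}
\end{lem}
\begin{proof}
The first bound in~a) holds because $P$ has at most $t_0$ ones in each row. The same is true in a subgraph, which gives the norm bound. The rest of~a) follows from $\norm{Ae_u}\le\la$, from $\la=2\ip{v,Pv}\le2\norm{Pv}$, and from $Av=\la v$.

Eliminating the new coordinate shows that $\la_{t+1}$ is the Perron eigenvalue of $A+\chi\chi^\top/\la_{t+1}$. Hence $\ip{\chi,v}^2\le\la_{t+1}\Delta\la_t\le m$, which implies~b).

For~c), put $x=P^\top v/\la$, so $0\le x\le v$. If $w$ is a child of $u$, then $v_u^{s-1}v_w/\la\le\la^{|1-s|-1}v_w^s$ by~a). Summing over edges gives
\[
\sum_uv_u^s\,(x_u/v_u)\le t_0\la^{|1-s|-1}Z_s .
\]
Now use $(x_u/v_u)^s\le x_u/v_u$ if $s\ge1$, and Jensen's inequality if $s<1$.
\end{proof}

We have $\pi\ge a$, and $\kappa\ge1/t$ by Chebyshev's sum inequality. Thus $\E_t\Delta\la_t^2\ge\alpha\kappa_t\ge\alpha/t$, and Lemma~\ref{lem:mart} gives
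\begin{equation}\label{eq:clock}
\la_t\to\infty,\qquad \sum_{\tau<t}\kappa_\tau\lesssim\la_t^2 .
\end{equation}
We will often use the following comparison with an integral. If $w_t\ge0$ is bounded and $\sum_{\tau<t}w_\tau\sim\la_t^2$, then
\begin{equation}\label{eq:sum}
\sum_{\tau<t}w_\tau\la_\tau^{2\theta-2}\sim\la_t^{2\theta}/\theta\qquad(\theta>0).
\end{equation}
The sum is asymptotic to $\log\la_t^2$ if $\theta=0$ and is bounded if $\theta<0$. If only $\sum_{\tau<t}w_\tau\lesssim\la_t^2$, the corresponding upper bounds hold up to constants.

From now on, $r=1+2/p$ and $r'=1+p/2$. These exponents are conjugate.
\begin{lem}\label{lem:kink}
We have $t^{-1/r'}\le C\la^{-c}\norm b_r$. If $p<2$, then also $\norm a^2\le\norm b^2\le C\la^{-c}\kappa$.
\end{lem}
\begin{proof}
The function $\psi(s)=\log Z_s$ is convex, with $\psi(0)=\log t$ and $\psi(2)=0$. Let $s>2$ have conjugate exponent $s'$. Lemma~\ref{lem:spec} gives $\la=2\ip{v,Pv}\le C\la^{2/s}\norm v_{s'}\norm v_s$. Taking logarithms and then using convexity,
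\[
(1-2/s)\log\la-C\le\frac{\psi(s)}s+\frac{\psi(s')}{s'}\le(1-2/s)\big(\psi'(s)-\psi'(s')\big).
\]
So $\psi''$ has integral at least $\log\la-C$ over any fixed neighborhood of $2$. Now
\[
\log\big(t^{1/r'}\norm b_r\big)=\frac{\psi(2+p)}r+\frac{\psi(0)}{r'}-\psi(p)
\]
is the integral of $\psi''$ against a tent function that is positive on $(0,2+p)$. It is therefore at least $c\log\la-C$. For $p<2$, the same lower bound holds for
\[
\log\frac\kappa{\norm b^2}=\psi(p)+\psi(2+p)-\psi(2p)-\psi(2)=\int_0^p\!\int_0^{2-p}\psi''(p+x+y)\,dy\,dx,
\]
whose kernel is continuous and positive on $(p,2+p)$. Finally, mixing with the uniform law cannot increase the Euclidean norm.
\end{proof}

Put $\eps_t=\norm{a_t}_\infty$ if $m\ge2$, and $\eps_t=0$ if $m=1$. Since $\kappa\le1$, Lemma~\ref{lem:kink} gives $\eps_t\lesssim\la^{-c}$. An ordered sample $(u_1,\dots,u_m)$ of distinct vertices has probability
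\begin{equation}\label{eq:ordered}
\prod_{k=1}^m\frac{a(u_k)}{1-a(u_1)-\dots-a(u_{k-1})}.
\end{equation}
It is therefore within $O(\eps_t)$ of $m$ independent draws in total variation, and
\begin{equation}\label{eq:sample}
\pi(u)=ma(u)(1+O(\eps_t)),\qquad\pi(u,w)\lesssim a(u)a(w).
\end{equation}

\begin{prop}[Polynomial growth]\label{prop:poly}
Let $Q_t=(\sum_ud_u(t)^r)^{1/r}$. Almost surely,
\begin{equation}\label{eq:lyap}
\E_t\Delta\log Q_t\le\big(1+O(\la^{-c})\big)\,\frac{\la^2}{2\sum_ud_uv_u^2}\;\E_t\Delta\log\la_t^2,
\end{equation}
and $\log t\lesssim\log\la_t$.
\end{prop}
\begin{proof}
Put $T=\norm a_rQ^{r-1}$. Since $Q^r\ge t$, Lemma~\ref{lem:kink} gives $T\gtrsim\la^c$ and $\norm a_r\le(1+O(\la^{-c}))\alpha\norm b_r$. With $\eta=\min\{1,1/(r-1)\}$,
\[
\Delta Q_t^r\le\sum_u\chi_u\big(rd_u^{r-1}+Cd_u^{(r-1)(1-\eta)}\big).
\]
By~\eqref{eq:sample} and the inequalities of H\"older and Jensen, the conditional mean is at most $(1+O(\eps_t))m(rT+CT^{1-\eta})$. Hence
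\[
\E_t\Delta\log Q_t\le\frac{\E_t\Delta Q_t^r}{rQ^r}\le\big(1+O(\la^{-c})\big)\frac{m\alpha\norm b_r}Q .
\]
On the other hand, Lemma~\ref{lem:spec} gives $\E_t\Delta\log\la_t^2\ge(1-O(\la^{-c}))2m\alpha\kappa/\la^2$. Because $pr=2r'=2+p$, direct computation and H\"older's inequality give
\begin{equation}\label{eq:holder}
\kappa=\norm b_r\,Z_{2+p}^{1/r'},\qquad Z_{2+p}^{1/r'}\ge Q^{-1}\sum_ud_uv_u^2 .
\end{equation}
This proves~\eqref{eq:lyap}. The fraction in~\eqref{eq:lyap} is bounded by Lemma~\ref{lem:spec}. Both logarithms have bounded nonnegative increments, so Lemma~\ref{lem:mart} gives $\log t\le r\log Q_t\lesssim\log\la_t$.
\end{proof}

In particular, $\log t$ is smaller than every positive power of $\la_t$. Lemma~\ref{lem:mart} also gives, uniformly in $u$,
\begin{equation}\label{eq:deg}
d_u(t)\lesssim\log t+\sum_{\tau<t}a_\tau(u),\qquad\sum_{\tau<t}\pi_\tau(u)\lesssim\la_t^2 .
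\end{equation}

\section{Localization on a finite core}\label{sec:core}
We first show that the fraction in~\eqref{eq:lyap} is nearly one. Let $D=\diag(d_u)$.
\begin{prop}[Approximate star structure]\label{prop:star}
Almost surely, $\norm{P^2}+\norm{P^\top P-D}\lesssim\la^{2-c}$. Consequently,
\begin{equation}\label{eq:star}
2\sum_ud_uv_u^2=\la^2\big(1+O(\la^{-c})\big),\qquad\max_u\,(1-d_u/\la^2)\,v_u\lesssim\la^{-c}.
\end{equation}
\end{prop}
\begin{proof}
\textbf{Step 1: Grandchildren.}
The row sums of $P^2$ are bounded. By the Schur test, it suffices to prove that its column sums $Y_w$ are $O(\la^{4-c})$.

Let $p<2$. We have $\sum_{u\sim w}v_u=\la v_w$ and $d_w\le\la^2$. Jensen's inequality for $p\le1$ and superadditivity for $p\ge1$ give
\[
\sum_{u\sim w}v_u^p\le\la^{\max\{p,2-p\}}v_w^p .
\]
Since $\Delta Y_w\le\sum_{u\sim w}\chi_u\le m$, it follows that $\E_t\Delta Y_w\lesssim\la^{2-c}a(w)+\la^2/t$. Lemma~\ref{lem:mart} and~\eqref{eq:deg} give the claim.

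For $p\ge2$, so that $m=1$, we adapt~\cite[Proposition~3.1]{Dey}. We claim that for a large random $N$, $d_u(t)\le\la_t^{3/2}$ whenever $N<u\le t$. Suppose this holds at all times $\tau<t$. At each such time, downward induction on $u>N$ shows that $v_u\le2v_w/\la$, where $w$ is the parent of $u$. Indeed, the bound for the children of $u$ gives $\la v_u\le v_w+2\la^{1/2}v_u$. Hence $a_\tau(u)\le2a_\tau(w)/\la_\tau+1/\tau$. By~\eqref{eq:deg} and~\eqref{eq:sum}, $d_u(t)/\la_t$ is at most a random constant independent of $N$. This closes the induction when $N$ is large. Therefore $Y_w\le\sum_{u\sim w}d_u\le N\la^2+\la^{7/2}$.

\smallskip\noindent\textbf{Step 2: Common children.}
Up to a matrix of bounded norm, $P^\top P-D$ equals $\sum_{\tau<t}M_\tau$, where $M_\tau=\chi_\tau\chi_\tau^\top-\diag\chi_\tau$. This sum vanishes if $m=1$. Otherwise $p<2$, and~\eqref{eq:sample} and Lemma~\ref{lem:kink} give
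\[
\norm{\E_\tau M_\tau}\lesssim\norm{a_\tau}^2\lesssim\kappa_\tau\la_\tau^{-c}.
\]
These terms sum to $O(\la_t^{2-c})$ by~\eqref{eq:clock} and~\eqref{eq:sum}.

For the centered sum we use the matrix Freedman inequality~\cite[Theorem~1.2]{Tro}. Let $X$ be a symmetric $t\times t$ matrix martingale started at zero, with increments of norm at most $B_0$, and let $\ip X$ be the sum of the conditional means of its squared increments. Then
\[
\pr\big(\norm{X_n}\ge x,\ \norm{\ip X_n}\le\sigma^2\big)\le2t\exp\Big(-\frac{x^2/2}{\sigma^2+B_0x/3}\Big).
\]
Here $B_0=2m$ and $M_\tau^2\preceq m^2\diag\chi_\tau$. The variation thus has norm at most $m^2\max_u\sum_{\tau<t}\pi_\tau(u)\lesssim\la_t^2$. Take $x=C(\sigma\sqrt{\log t}+\log t)$ and a union bound over $t$ and the integers $\sigma^2\le m^2t$. By Borel--Cantelli, the centered sum is $O(\la_t\sqrt{\log t})$.

\smallskip\noindent\textbf{Step 3: The Perron vector.}
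Write $v=x+y$ with $x=P^\top v/\la$ and $y=Pv/\la$. Then $\ip{v,y}=1/2$ and $\ip{x,y}=\la^{-2}\ip{v,P^2v}=O(\la^{-c})$. So $\norm y^2=1/2+O(\la^{-c})$, while $\norm y^2=\la^{-2}\ip{v,Dv}+O(\la^{-c})$. This is the first part of~\eqref{eq:star}. Next, $\la^2x=P^\top Pv+(P^\top)^2v$ gives $\norm{x-\la^{-2}Dv}\lesssim\la^{-c}$. Since $\norm y_\infty\le t_0/\la$, the second part follows.
\end{proof}

\begin{prop}[A finite core]\label{prop:core}
Almost surely, $\kappa\asymp1/Z_p$, and there is a nonempty finite random set $I$ such that
\[
d_i\sim\la^2\ \ (i\in I),\qquad\max_{i\in I}v_i\gtrsim1,\qquad\max_{u\notin I}d_u\lesssim\la^{2-c},\qquad\max_{u\notin I}v_u\lesssim\la^{-c}.
\]
\end{prop}
\begin{proof}
We have $Q\ge D^\star\ge c\la^2$ and $0\le\Delta Q\le C$. Thus the increments of $\log Q$ and $\log\la^2$ are $O(\la^{-2})$. By~\eqref{eq:lyap} and~\eqref{eq:star}, both the conditional mean and the conditional variance of $\Delta\log(Q/\la^2)$ are at most
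\[
O(\la_t^{-c})\,\E_t\Delta\log\la_t^2 .
\]
This is summable by Lemma~\ref{lem:mart}a), because $\sum_t\la_t^{-c}\Delta\log\la_t^2<\infty$. Lemma~\ref{lem:mart}b) yields $Q\lesssim\la^2$. Now~\eqref{eq:holder} gives $Z_{2+p}\gtrsim1$. Hence $\kappa\asymp1/Z_p$ and $\max_uv_u\gtrsim1$.

Fix $\eta>0$ such that the second bound in~\eqref{eq:star} holds with $c=2\eta$. Say that $u$ \emph{lags} at time $t$ if $d_u\le\la^2-\la^{2-\eta}$. A lagging vertex has $v_u\lesssim\la^{-\eta}$, and so $\pi(u)\lesssim\kappa\la^{-p\eta}+1/t$. By Lemma~\ref{lem:mart} and~\eqref{eq:sum}, the number of children that $u$ has acquired by time $t$ while lagging is at most $C_0\la_t^{2-c}$. Here $C_0$ is random but does not depend on $u$ or $t$.

Given $\eps>0$, let $\tau$ be so large that $C_0\la_\tau^{-c}+\la_\tau^{-\eta}\le\eps$. If $d_u(\tau)\le(1-\eps)\la_\tau^2$, induction on $t\ge\tau$ gives
\[
d_u(t)\le d_u(\tau)+C_0\la_t^{2-c}\le\la_t^2-\la_t^{2-\eta}.
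\]
So $u$ lags forever after. In particular, all vertices born late enough lag from birth. Each of the finitely many others either eventually lags or satisfies $d_u\sim\la^2$. Let $I$ be the set of vertices with $d_u\sim\la^2$. The bounds off $I$ follow, and then $\max_uv_u$ must eventually be attained on $I$.
\end{proof}

For $i\in I$, Lemma~\ref{lem:mart} and~\eqref{eq:sample} give
\begin{equation}\label{eq:hubclock}
\sum_{\tau<t}ma_\tau(i)\sim\la_t^2 .
\end{equation}
We will also use two identities that follow from the definition of $\zeta$:
\begin{equation}\label{eq:zeta}
\zeta(s)=2-s+\zeta(s+p)\quad(0\le s\le2),\qquad\zeta(s)=\max_{0\le k\le K}(2\theta_k-ks)\quad(s\ge0).
\end{equation}

\begin{prop}[Matching scales]\label{prop:scales}
Almost surely, $Z_s\asymp\la^{\zeta(s)}$ for all $s>0$, and $t\gtrsim\la^{\zeta(0)}$. Moreover, if $0<s<2$ and vectors $f=f(t)$ satisfy $0\le f\lesssim v$ coordinatewise, then
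\begin{equation}\label{eq:transfer}
\norm f_{s+p}^{s+p}=o(Z_{s+p})\quad\Longrightarrow\quad\norm{Pf/\la}_s^s=o(Z_s).
\end{equation}
\end{prop}
\begin{proof}
The upper bound is trivial for $s\ge2$. Let $s<2$ and assume it at $s+p$. By~\eqref{eq:deg}, $d_u(t)\lesssim\log t+\sum_{\tau<t}\kappa_\tau v_u(\tau)^p$. Lemma~\ref{lem:spec}a) and H\"older's inequality give
\[
\norm{Pf}_s^s\lesssim Z_s\log t+\norm f_{s+p}^s\sum_{\tau<t}\kappa_\tau Z_{s+p}(\tau)^{p/(s+p)}.
\]
Using~\eqref{eq:clock} and~\eqref{eq:zeta}, we obtain
\begin{equation}\label{eq:transfer2}
\norm{Pf/\la}_s^s\lesssim o(Z_s)+\la^{\zeta(s)}\big(\la^{-\zeta(s+p)}\norm f_{s+p}^{s+p}\big)^{s/(s+p)}.
\end{equation}
Lemma~\ref{lem:spec}c) shows that $Z_s\lesssim\norm{Pv/\la}_s^s$. Taking $f=v$ gives $Z_s\lesssim\la^{\zeta(s)}$, which completes the induction.

For the lower bound, fix $i\in I$ and define
\begin{equation}\label{eq:paths}
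n_k=P^ke_i,\qquad N_k=\sum_un_k(u),\qquad S_k=\{u:n_k(u)>0\}.
\end{equation}
Thus $n_k(u)$ counts the ways to reach $i$ from $u$ by $k$ moves to a parent. It is fixed at the birth of $u$ and is at most $t_0^k$. On $S_k$ we have $v_u\ge\la^{-k}v_i$. Since $\Delta N_{k+1}=\ip{\chi,n_k}$,
\[
\E_t\Delta N_{k+1}\ge a(i)\la^{-pk}N_k .
\]
Induction with~\eqref{eq:hubclock}, \eqref{eq:sum}, and Lemma~\ref{lem:mart} gives $|S_k|\gtrsim N_k\gtrsim\la^{2\theta_k}$ for $k\le K$. Hence $t\gtrsim\la^{2\theta_K}=\la^{\zeta(0)}$ and $Z_s\gtrsim v_i^s\la^{\zeta(s)}$. Maximizing over $i\in I$ proves the lower bound. Now~\eqref{eq:transfer} follows from~\eqref{eq:transfer2}.
\end{proof}

Since $\kappa\asymp\la^{-\zeta(p)}$ and $\norm a^2\le Z_{2p}/Z_p^2$, we obtain from~\eqref{eq:zeta} that
\begin{equation}\label{eq:small}
1/t\lesssim\kappa\la^{-2},\qquad\norm a_\infty\asymp\kappa,\qquad\text{and, if }p\le1,\quad\kappa\lesssim1/\la,\quad\norm a^2\lesssim\kappa/\la .
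\end{equation}

\section{Competition and uniqueness of the hub}\label{sec:comp}
\begin{thm}[A single hub]\label{thm:hub}
Almost surely, the set $I$ of Proposition~\ref{prop:core} is a singleton $\{h\}$. Moreover $v_h^2\to1/2$, and $v_u/v_h=(A_{hu}+o(1))/\la$ uniformly in $u\ne h$.
\end{thm}

For any fixed nonempty finite set $I$ and $t>\max I$, put $F=[t]\setminus I$ and write $A=\big(\begin{smallmatrix}A_I&B\\B^\top&A_F\end{smallmatrix}\big)$. As $G_t$ is connected, $\norm{A_F}<\la$, and $R=(\la-A_F)^{-1}$ exists. For $i\in I$, let $g_i$ be the vector equal to $e_i$ on $I$ and to
\begin{equation}\label{eq:g}
RB^\top e_i=\sum_{k\ge0}\la^{-k-1}A_F^kB^\top e_i
\end{equation}
on $F$. The eigenvector equation gives $v=\sum_{i\in I}v_ig_i$. Put $\Gamma_k=BA_F^kB^\top$.

These objects, and those defined later in this section, are adapted for each fixed $I$. All estimates are made on the event that $I$ is the set in Proposition~\ref{prop:core}. There $\norm B\le\la$ and $\norm{A_F}\lesssim\la^{1-c}$. Hence each series below can be cut off at a fixed index with error $o(1/\la)$. Proposition~\ref{prop:star} gives $\Gamma_0/\la^2\to\Id$, so
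\begin{equation}\label{eq:gram}
\big(\ip{g_i,g_j}\big)_{i,j\in I}=\Id+\sum_{k\ge0}(k+1)\la^{-k-2}\Gamma_k\to2\,\Id .
\end{equation}

\begin{lem}[Exterior estimates]\label{lem:ext}
Almost surely, $g_i(u)=(A_{iu}+o(1))/\la$ uniformly in $i\in I$ and $u\in F$. If $p>1$, then $\norm{\Gamma_k}\lesssim\la^{k+1}$ for each fixed $k\ge1$. If $p\le1$, the off-diagonal entries of $\Gamma_k$ are $O(\la^{k+1})$ for each fixed $k\ge0$.
\end{lem}
\begin{proof}
\emph{The case $p>1$.} Let $D_F=\max_{u\in F}d_u$. In~\eqref{eq:g}, the term $k=1$ has entries at most $D_F/\la^2$, and the later terms have total norm $O(D_F/\la^2)$. Thus
\[
g_i(u)=A_{iu}/\la+O(D_F/\la^2).
\]
Suppose that $D_F\lesssim\la^{2-\eta}$ with $0<\eta\le1$. Then $v_u\lesssim\la^{-\eta}$ on $F$. By~\eqref{eq:deg} and~\eqref{eq:sum}, the bound on $D_F$ then holds with $\eta$ multiplied by $\min\{p,3/2\}$. After finitely many repetitions, $D_F=o(\la)$, which proves the first claim. An entry of $\Gamma_1$ counts edges among at most $2\la^2$ vertices, each with at most $t_0$ parents, so it is $O(\la^2)$. For $k\ge2$, we have $\norm{\Gamma_k}\lesssim\la^{2+k/2}\le\la^{k+1}$.

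\smallskip\noindent\emph{The case $p\le1$.} Fix $i\in I$. For $u\ne i$, let $U_l(u)$ count the self-avoiding paths of length $l$ from $i$ to $u$ whose interior lies in $F$. Clearly $U_1\le1$. We claim that for each $l\ge2$,
\begin{equation}\label{eq:sap}
\max_{u\in I\setminus\{i\}}U_l(u)=O(\la^{l-1}),\qquad\max_{u\in F}U_l(u)=o(\la^{l-1}).
\end{equation}
Classify the paths by their youngest vertex. There are $O(1)$ paths for which it is $i$. If it is $u$, the previous vertex is a parent of $u$, so by induction there are $O(\la^{l-2})$ such paths. Let $U'_l(u)$ count the remaining paths. Each is created when a new vertex joins two shorter paths. Therefore
\[
\Delta U'_l(u)\le\sum_{j+j'=l-2}\ \sum_{w\ne w'}\chi_w\chi_{w'}(A^je_i)_w(A_*^{j'}e_u)_{w'}\le lm\la^{l-2},
\]
where $A_*=A_F$ if $u\in F$ and $A_*=A$ otherwise. By~\eqref{eq:sample} and~\eqref{eq:small},
\[
\E_t\Delta U'_l(u)\lesssim\sum_{j+j'=l-2}\ip{a,A^je_i}\ip{a,A_*^{j'}e_u}\lesssim\la^{l-2}\norm a^2\lesssim\la^{l-2}\kappa/\la .
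\]
For $u\in F$ we gain a uniform factor $o(1)$. This comes from $\norm{A_F}=o(\la)$ when $j'\ge1$, and from $a(u)=o(\kappa)=o(\norm a)$ when $j'=0$. Apply Lemma~\ref{lem:mart}a) to the bounded increments $\la_t^{2-l}\Delta U'_l(u)$. Since $\sum_{\tau<t}\kappa_\tau/\la_\tau\lesssim\la_t$ and $\la_t$ increases, \eqref{eq:sap} follows.

By erasing loops, a walk from $i$ to $u$ with interior in $F$ decomposes into a self-avoiding path and closed walks in $F$ attached to its vertices. At each vertex there are at most $\norm{A_F}^j$ such closed walks of length $j$. The number of walks of length $l\ge2$ is thus at most $C\sum_{k=1}^lU_k(u)\norm{A_F}^{l-k}$, and it also obeys the bounds~\eqref{eq:sap}. This number is $(A_F^{l-1}B^\top e_i)_u$ for $u\in F$, and $(\Gamma_{l-2})_{iu}$ for $u\in I\setminus\{i\}$. Both claims follow.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hub}}
If $I=\{h\}$, then $v=v_hg_h$, and the remaining assertions follow from~\eqref{eq:gram} and Lemma~\ref{lem:ext}. We therefore suppose that $|I|\ge2$ and derive a contradiction.

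\smallskip\noindent\textbf{Step 1. A moving balance point.}
Define
\[
\cL(x)=x\big(x-A_I-B(x-A_F)^{-1}B^\top\big)=x^2\,\Id-xA_I-\sum_{k\ge0}x^{-k}\Gamma_k,
\]
and let $\cL=\cL_t$ be its value at $x=\la_t$. This is $\la$ times a Schur complement of $\la-A$. It is therefore positive semidefinite, with $\cL v_I=0$. Also
\[
W:=1+\norm\cL=o(\la^2).
\]
If $p\le1$, put $\nu_i=\frac12\norm{g_i}^2$ and $\Theta_i=\norm{g_i}_{2+p}^{2+p}$. If $p>1$, put $\nu_i=\Theta_i=1$. In both cases $\nu_i,\Theta_i\to1$. Define positive vectors $z,y$ on $I$ by
\[
z\propto v_I,\qquad y_i\propto(\nu_i/\Theta_i)^{1/p},\qquad\sum_i\nu_iz_i^2=\sum_i\nu_iy_i^2=1 .
\]
The vector $z$ describes the present state, and $y$ is the state in which no competitor gains on the others. Set
\[
\Phi=y^\top\cL y\ge0,\qquad V=\norm{z-y}^2+1/W .
\]
We will show that $\Phi$ has drift $\gtrsim\kappa V$. Note that $1/\la=o(\sqrt V)$.

Call a time \emph{balanced} if $\min_iz_i\ge\frac12|I|^{-1/2}$. At balanced times, $v_i\gtrsim1$ for all $i\in I$. At other times $\norm{z-y}\gtrsim1$, because $y_i\to|I|^{-1/2}$. At those times any $o(1)$ error is $o(\sqrt V)$.

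For $p\le1$, the off-diagonal entries of $\cL$ are $O(\la)$ by Lemma~\ref{lem:ext}. At balanced times, $\cL z=0$ then forces $\norm\cL\lesssim\la$. So at all times
\begin{equation}\label{eq:Lsmall}
\norm\cL/\la^2=o(\sqrt V)\qquad(p\le1).
\end{equation}
The derivative of $\cL(x)$ with respect to $x^2$ is
\[
\cN(x)=\Id-\frac{A_I}{2x}+\frac12\sum_{k\ge1}kx^{-k-2}\Gamma_k .
\]
For $p>1$, Lemma~\ref{lem:ext} gives $\cN(\la)=\Id+O(1/\la)$. For $p\le1$, we use that $2\cN(\la)$ is the matrix~\eqref{eq:gram} plus $\cL/\la^2$, and that $\ip{g_i,g_j}\lesssim1/\la$ for $i\ne j$ by Lemma~\ref{lem:ext}. In both cases,
\begin{equation}\label{eq:N}
\cN(\la)=\diag(\nu)+o(\sqrt V).
\end{equation}

\smallskip\noindent\textbf{Step 2. The effect of one new vertex.}
Put $\gamma_i=\ip{\chi,g_i}$ and $\delta=\Delta\la_t^2$. Eliminate $F$ and then the new vertex, keeping $x=\la_t$ fixed. This changes $\cL$ by $-\gamma\gamma^\top/(1-\chi_F^\top R\chi_F/\la)$. Moving $x$ to $\la_{t+1}$ then gives
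\[
\Delta\cL=\delta\,\overline\cN-\big(1+O(\la^{-2})\big)\gamma\gamma^\top,
\]
where $\overline\cN$ is an average of the updated $\cN(x)$ over $\la_t\le x\le\la_{t+1}$. The matrices $A_I/x$, $B/x$, and $A_F/x$ change by $O(1/\la)$ in norm, so $\overline\cN=\cN(\la)+O(1/\la)$. Testing the last display on a null vector of $\cL_{t+1}$ shows that $\delta\lesssim\norm\gamma^2$.

Let $\xi=\norm\gamma^2+\la^2\norm{\Delta y}$. By~\eqref{eq:N},
\begin{equation}\label{eq:dL}
\Delta\cL=\delta\diag(\nu)-\gamma\gamma^\top+o(\xi\sqrt V).
\end{equation}
We claim that
\begin{equation}\label{eq:xi}
\xi\lesssim1,\qquad\E_t\xi\lesssim\kappa .
\end{equation}
For an $\cF_t$-measurable vector $f$ with $\norm f\lesssim1$, we have $\ip{\chi,f}^2\le m\sum_u\chi_uf_u^2$. This is $O(1)$ and has conditional mean $O(\kappa)$ by~\eqref{eq:small}. That handles $\norm\gamma^2$. For $p>1$ there is nothing more to prove, since $\Delta y=0$.

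For $p\le1$, adding the vertex at fixed $x=\la_t$ gives $g_i$ the new coordinate $\phi=\gamma_i/(\la-\chi_F^\top R\chi_F)$ and adds $\phi R\chi_F$ to it on $F$. Moving $x$ then changes $g_i$ by $O(\delta/\la^2)$ in Euclidean norm. For $s\in\{2,2+p\}$, Taylor's formula yields
\[
\la^2\big|\Delta\norm{g_i}_s^s\big|\lesssim\norm\gamma^2+\ip{\chi_F,f}^2,\qquad f=\la R\,\big(g_i(u)^{s-1}\big)_{u\in F}.
\]
Here $\norm f\lesssim1$. As $y$ is a smooth function of $(\nu,\Theta)$, this proves~\eqref{eq:xi}.

Now expand
\[
\Phi_{t+1}=y^\top\cL_{t+1}y+2(\Delta y)^\top\cL_{t+1}y+(\Delta y)^\top\cL_{t+1}\Delta y .
\]
We have $\norm{\cL_{t+1}y}\le\norm\cL\norm{z-y}+O(1)$. So the last two terms are $o(\xi V)$ by~\eqref{eq:Lsmall} if $p\le1$, and they vanish if $p>1$. Next, evaluate the quadratic form~\eqref{eq:dL} at $y$ and at $z$, and subtract. The terms containing $\delta$ cancel by the normalization, and the error gains a factor $\norm{z-y}$. We obtain
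\begin{equation}\label{eq:dPhi}
\Delta\Phi=Y+\ip{\gamma,z}^2-\ip{\gamma,y}^2+o(\xi V),\qquad Y=z^\top(\Delta\cL)z=z^\top\cL_{t+1}z .
\end{equation}
Here $0\le Y\lesssim1$.

\smallskip\noindent\textbf{Step 3. Reinforcement.}
We show that
\begin{equation}\label{eq:reinf}
\E_t\big(\ip{\gamma,z}^2-\ip{\gamma,y}^2\big)=\frac{m\alpha}{Z_p}\sum_{i\in I}\Theta_iv_i^p(z_i^2-y_i^2)+o(\kappa V).
\end{equation}
It suffices to compute $\E_t\gamma\gamma^\top$ up to $o(\kappa\sqrt V)$. In particular, errors $O(\kappa/\la)$ are harmless.

Let $p\le1$. In $\E_t\gamma_i\gamma_j$, pairs of distinct parents contribute $O(\norm a^2)$. By~\eqref{eq:sample} and~\eqref{eq:small},
\[
\E_t\gamma_i\gamma_j=\frac{m\alpha}{Z_p}\sum_uv_u^pg_i(u)g_j(u)+O(\kappa/\la).
\]
For $i\ne j$, the sum is at most $\ip{g_i,g_j}\lesssim1/\la$. For $i=j$, it equals $\Theta_iv_i^p+o(1)$, which is enough at unbalanced times. At balanced times, concavity and $v=\sum_jv_jg_j$ give
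\[
0\le\big(v_u^p-v_i^pg_i(u)^p\big)g_i(u)^2\lesssim\sum_{j\ne i}g_i(u)g_j(u),
\]
so the sum is $\Theta_iv_i^p+O(1/\la)$. This proves~\eqref{eq:reinf} for $p\le1$.

Let $p>1$. By Lemma~\ref{lem:ext}, $\norm{\gamma-\chi_I}\lesssim1/\la$ and $\E_t\norm{\gamma-\chi_I}^2\lesssim\max_{u\in F}\pi(u)\lesssim\kappa/\la$. Hence $\E_t\gamma\gamma^\top=\E_t\chi_I\chi_I^\top+O(\kappa/\la)$. If $m=1$, the last mean is $\diag(a(i))$, and~\eqref{eq:reinf} follows.

If $m\ge2$, then $p<2$ and $\kappa\to0$. Replace each $a(i)$, $i\in I$, by the average $\bar a$ of these values, and let $\widetilde\E$ denote the resulting expectation. Put $\omega=\max_{i\in I}|a(i)-\bar a|\lesssim\kappa\norm{z-y}$. The denominators in~\eqref{eq:ordered} change by factors $1+O(\omega)$. The samples meeting $I$ exactly in $\{i\}$ have probability $\bar a(m+O(\kappa))$ under $\widetilde\E$. Under $\E_t$ this is multiplied by $(1+O(\omega))a(i)/\bar a$. The probabilities of samples meeting $I$ at least twice change by $O(\kappa\omega)$ in total. Thus
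\[
\E_t\chi_I\chi_I^\top=\widetilde\E\chi_I\chi_I^\top+m\diag(a(i)-\bar a)+O(\kappa\omega).
\]
By symmetry, $\widetilde\E\chi_I\chi_I^\top=c_1\Id+c_2\one\one^\top$ for scalars $c_1$ and $c_2=O(\kappa^2)$. Here $z$ and $y$ are unit vectors and $y$ is constant. So multiples of $\Id$ cancel in~\eqref{eq:reinf}, and $\ip{\one,z}^2-\ip{\one,y}^2=O(\norm{z-y}^2)$. This proves~\eqref{eq:reinf} in the remaining case.

By the choice of $y$, the numbers $\Theta_iv_i^p$ equal $\nu_i(z_i/y_i)^p$ times a common factor of order one. The normalization gives
\begin{equation}\label{eq:convex}
\sum_i\nu_i(z_i/y_i)^p(z_i^2-y_i^2)=\sum_i\nu_i\big((z_i/y_i)^p-1\big)(z_i^2-y_i^2)\gtrsim\norm{z-y}^2 .
\end{equation}

\smallskip\noindent\textbf{Step 4. Noise.}
Fix $i\in I$. At a balanced time, the event $\chi_I=e_i$ has conditional probability $\gtrsim\kappa$. On this event, \eqref{eq:dL} gives $\cL_{t+1}z=\delta z-z_ie_i+o(1)$. This vector has norm $\gtrsim1$ whatever the value of $\delta$, since $|I|\ge2$ and all coordinates of $z$ are bounded below. As $\cL_{t+1}$ is positive semidefinite,
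\[
Y\ge\norm{\cL_{t+1}z}^2/\norm{\cL_{t+1}}\gtrsim1/W .
\]
Thus $\E_tY+\kappa\norm{z-y}^2\gtrsim\kappa V$ at balanced times, and this is trivial at other times. Combining it with~\eqref{eq:xi}--\eqref{eq:convex}, we get
\begin{equation}\label{eq:drift}
\E_t\Delta\Phi\gtrsim\E_tY+\kappa V,\qquad\E_t(\Delta\Phi)^2\lesssim\E_tY+\kappa V,\qquad|\Delta\Phi|\lesssim1 .
\end{equation}

\smallskip\noindent\textbf{Step 5. The contradiction.}
Let $\Psi=\log(\Phi+H)$, where $H$ is a positive integer. Lemma~\ref{lem:mart}b) holds for all $H$ simultaneously, so we may choose $H$ large in terms of the random constants in~\eqref{eq:drift}. Since $\log(1+x)\ge x-x^2$ for $|x|\le1/2$, we eventually have
\[
\E_t\Delta\Psi\ge\frac{\E_t\Delta\Phi}{2(\Phi+H)},\qquad\E_t(\Delta\Psi)^2\lesssim\E_t\Delta\Psi .
\]
Moreover $\Phi=(y-z)^\top\cL(y-z)$, so $\Phi+H\le HWV$. Hence $\E_t\Delta\Psi\gtrsim\kappa/W$. Now $W=o(\la^2)$, and $\sum_{\tau<t}\kappa_\tau/\la_\tau^2\gtrsim\log\la_t$ by~\eqref{eq:hubclock}. The compensator of $\Psi$, divided by $\log\la_t$, therefore tends to infinity. By Lemma~\ref{lem:mart}b), so does $\Psi_t/\log\la_t$. This contradicts $\Phi\lesssim\la^2$. A countable union over $I$ completes the proof.\qed

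\section{Shell counts and sharp limits}\label{sec:sharp}
Write $g=v/v_h$, and define $n_k,N_k,S_k$ by~\eqref{eq:paths} with $i=h$. Put
\[
f_k=g-\sum_{j=0}^k\la^{-j}n_j .
\]
\begin{lem}[Expansion along parent paths]\label{lem:expand}
We have $0\le f_k\le g$. Almost surely, $\norm{f_k}_s^s=o(\la^{\zeta(s)})$ whenever $s>0$ and $s+kp>2$.
\end{lem}
\begin{proof}
Clearly $f_0\ge0$ and $f_k(h)=0$. Off $h$, the eigenvector equation gives
\[
f_k=P^\top g/\la+Pf_{k-1}/\la\qquad(k\ge1),
\]
so $f_k\ge0$ by induction. For $s>2$, Theorem~\ref{thm:hub} gives $\norm{f_0}_s^s\lesssim\la^{2-s}\to0$. For $s=2$, \eqref{eq:g} gives $\norm{f_1}\to0$. Since $f_k$ decreases in $k$, this covers $s\ge2$. For $s<2$, use induction on $k$ in the displayed identity. Lemma~\ref{lem:spec}c) controls its first term, and~\eqref{eq:transfer} controls its second.
\end{proof}

\begin{thm}[Shell sizes and the growth constant]\label{thm:sharp}
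Almost surely, $\ell_K(t)\sim mqt$, and Theorem~\ref{thm:main}\textup{c)} holds.
\end{thm}
\begin{proof}
\textbf{Step 1: Centrality on a shell.}
For $1\le k\le K$, let $s=2-(k-1)p>0$. Then $\zeta(s)=2\theta_k-ks$, so
\begin{equation}\label{eq:sk}
\norm g_s^s\asymp\ell_k\la^{-ks},\qquad\norm{f_k}_s^s=o(\ell_k\la^{-ks}).
\end{equation}
Every vertex within distance $k$ of $h$ has $g\ge\la^{-k}$. The first estimate thus gives $N_k\lesssim|S_k|\lesssim\ell_k$. If such a vertex lies outside $S_0\cup\dots\cup S_k$, then $f_k=g$ there. By the second estimate, there are $o(\ell_k)$ of these vertices. The ball of radius $k$ therefore has $|S_k|+o(\ell_k)$ vertices, and
\begin{equation}\label{eq:LS}
|L_k|=|S_k|+o(\ell_k)\qquad(1\le k\le K).
\end{equation}
If $k<K$, then $s>p$, and H\"older's inequality gives $\sum_{u\in S_k}f_k(u)^p=o(\ell_k\la^{-pk})$. For $0\le j<K$, the quantities $\ell_j\la^{-pj}=\theta_{j+1}\ell_{j+1}/\la^2$ are of strictly increasing order. Hence
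\begin{equation}\label{eq:onshell}
\sum_{u\in S_k}\big|g(u)-\la^{-k}n_k(u)\big|^p=o(\ell_k\la^{-pk})\qquad(0\le k<K).
\end{equation}
We will pass from such estimates to estimates of $p$th powers by $|x^p-y^p|\le\eps y^p+C_\eps|x-y|^p$, valid for $x,y\ge0$.

\smallskip\noindent\textbf{Step 2: The inner shells.}
Suppose that $N_k\sim|S_k|\sim\ell_k$ for some $k<K$, as is true for $k=0$. Then $n_k=1$ on all but $o(\ell_k)$ vertices of $S_k$. The uniform part of $a$ is negligible on $S_k$ by~\eqref{eq:small}, since $pk<2$. So~\eqref{eq:onshell} gives
\[
a(S_k)\sim\ip{a,n_k}\sim a(h)\ell_k\la^{-pk}\asymp\ell_{k+1}/\ell_K .
\]
As $\E_t\Delta N_{k+1}\sim m\ip{a,n_k}$, it follows from~\eqref{eq:hubclock} and~\eqref{eq:sum} that $N_{k+1}\sim\ell_{k+1}$. If $k+1<K$, then $a(S_k)\to0$. By~\eqref{eq:sample}, the new vertex then has a parent in $S_k$ with probability $(m+o(1))a(S_k)$, so $|S_{k+1}|\sim\ell_{k+1}$ too. By induction,
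\[
N_k\sim|S_k|\sim\ell_k\quad(k<K),\qquad N_K\sim\ell_K .
\]

\smallskip\noindent\textbf{Step 3: The attachment law.}
We have $\norm g_p^p\asymp\ell_K/\la^2$. In $\ell_p$, the remainder $f_K$ and the terms $\la^{-j}n_j$ with $j<K-1$ are negligible compared with $g$. The term $\la^{-K}n_K$ is negligible unless $pK=2$, and its restriction to $S_{K-1}$ is always negligible. Therefore
\begin{equation}\label{eq:law}
\sum_u\Big|g(u)^p-\la^{-p(K-1)}\one_{S_{K-1}}(u)-\iota\la^{-2}n_K(u)^p\Big|=o(\ell_K/\la^2).
\end{equation}
Let $X_t=\sum_un_K(u)^p/N_K$, which is bounded, and let $q_t=a_t(S_{K-1})$. Then
\begin{equation}\label{eq:qt}
\la^2\norm g_p^p\sim(\theta_K+\iota X_t)\ell_K,\qquad q_t=\frac{\alpha\theta_K}{\theta_K+\iota X_t}+o(1).
\end{equation}
By Step~2, the set $\{n_{K-1}\ge2\}$ has $a$-mass $o(1)$. Thus the bounded variable $J=n_K(t+1)=\ip{\chi,n_{K-1}}$ has conditional law within $o(1)$ of $\Bin(m,q_t)$. In particular, $N_K\asymp t$.

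If $p$ is not critical, then $q_t\to\alpha=q$. If $p$ is critical, we use $\Delta X_t=(J^p-X_tJ)/(N_K+J)$ and~\eqref{eq:qt} to get
\[
\E_t\Delta X_t=\frac{\varphi(X_t)+o(1)}{N_K},\qquad\varphi(X)=\mu(x)-m\theta_K(\alpha-x)\quad\text{with }x=\frac{\alpha\theta_K}{\theta_K+X}.
\]
The function $\varphi$ is continuous and strictly decreasing on $[0,\infty)$. By~\eqref{eq:q}, it vanishes exactly when $x=q$. Lemma~\ref{lem:mart}c) again gives $q_t\to q$.

Averaging the law of $J$ over time now gives $\ell_K\sim N_K\sim mqt$ and $|S_K|/t\to1-(1-q)^m$. Together with~\eqref{eq:LS}, this proves the claims for distances up to $K$. If $\alpha=1$, then $a(S_{K-1}\cup S_K)\to1$ by~\eqref{eq:law}. All but $o(t)$ vertices are then within distance $K+1$ of $h$, which gives the last limit.
\end{proof}

\begin{thm}[Degrees away from the hub]\label{thm:degree}
Almost surely, Theorem~\ref{thm:main}\textup{d)} and the assertions about $D_t^{\star\star}$ hold.
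\end{thm}
\begin{proof}
By~\eqref{eq:qt} and Theorem~\ref{thm:sharp}, $\la^2\norm g_p^p\sim m\alpha\theta_Kt$. Hence~\eqref{eq:law} and~\eqref{eq:sample} give
\[
\sum_{u\notin S_{K-1}}\big|\pi(u)-\rho_{n_K(u)}/t\big|\to0 .
\]
For $0\le j\le m$, let $Y_{j,k}$ count the vertices $u>t_0$ outside $S_{K-1}$ with $n_K(u)=j$ and exactly $k$ children. Put $Y_{j,-1}=0$. The new vertex lies in $S_{K-1}$ with probability $o(1)$, so
\[
\E_t\Delta Y_{j,k}=\binom mjq^j(1-q)^{m-j}\one_{\{k=0\}}+\frac{\rho_j}t(Y_{j,k-1}-Y_{j,k})+o(1).
\]
Apply Lemma~\ref{lem:mart}c) to $Y_{j,k}/t$, by induction on $k$. The limit is the $j$th summand in Theorem~\ref{thm:main}d). These limits sum to one over $j$ and $k$, so the uncounted vertices are negligible.

If $p<2$, Theorem~\ref{thm:hub} and~\eqref{eq:small} give $\pi(u)=ma(h)\la^{-p}(A_{hu}+o(1))$ uniformly in $u\ne h$. By~\eqref{eq:sum} and Lemma~\ref{lem:mart}a), all these vertices have degree at most $(1+o(1))\la^{2-p}/(1-p/2)$. Each fixed neighbor of $h$ attains this bound asymptotically. If $p\ge2$, then $\la^2\asymp t$ and $\pi(u)\lesssim1/t$ for $u\ne h$, so $D_t^{\star\star}\lesssim\log t$.
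\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tree}]
Root the tree at $h$. All other degrees are $o(\la^2)$. Induction from the leaves in the eigenvector equation shows that each step away from $h$ multiplies $v$ by $(1+o(1))/\la$, uniformly. Hence
\[
\E_t\Delta|L_{k+1}|=(1+o(1))\,a(h)\la^{-pk}|L_k|.
\]
For $k\ge1$, the number $\theta_k$ has the sign of $1+4/p-k$. Induction with~\eqref{eq:sum} gives the stated sizes and shows that each $|L_k|$ with $k>1+4/p$ is bounded. For a large fixed $k_0$, the probability of attaching at distance at least $k_0$ is eventually at most $t(2/\la_t)^{pk_0}$. This is summable, so only finitely many vertices lie beyond distance $1+4/p$.

By~\eqref{eq:deg}, vertices in $L_k$ with $1\le k<K$ have degree $O(\la^{2-pk})$. So each branch at $h$ contains $O(\la^{2\theta_K-2})=o(t)$ vertices of $L_K$. If $p$ is not critical, then $|L_K|\sim t$, and almost all pairs lie in $L_K$ and in different branches.
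\end{proof}

\section{Coexistence above the threshold}\label{sec:coexist}
\begin{proof}[Proof of Proposition~\ref{prop:coexist}]
Let $I=[m]$ and $\eta=1-2/p\in(0,1)$. Let $A^0$ be the adjacency matrix of the complete bipartite graph between $I$ and $[t]\setminus I$, and let $v^0$ be its unit Perron vector. Let $E_t$ count the edges in which that graph and $G_t$ differ, and put $X_t=E_t/t^{1-\eta}$.

Suppose that $X_t\le1$ and $t$ is large. Then $\norm{A-A^0}\le\sqrt{2E_t}\le2t^{(1-\eta)/2}$. The top eigenvalue of $A^0$ is $\sqrt{m(t-m)}$, and its other eigenvalues are nonpositive. From $\norm{(\la-A^0)v}\le\norm{A-A^0}$ we obtain $\norm{v-v^0}\le Ct^{-\eta/2}$. Thus $v_i\ge c$ on $I$ and, since $p>2$,
\[
\sum_{u\notin I}v_u^p\le C\big(t^{1-p/2}+t^{-p\eta/2}\big)=2Ct^{-p\eta/2}.
\]
The parent set of $t+1$ therefore differs from $I$ with probability at most $Ct^{-p\eta/2}$. It follows that $\E_t\Delta X_t\le Ct^{-1-\eta(p/2-1)}$, which is summable.

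With positive probability, all of the vertices $t_0+1,\dots,n$ choose the parent set $I$. Then $X_n\le t_0^2n^{\eta-1}$. By optional stopping and Markov's inequality, the conditional probability that $X_t$ exceeds $1$ at some $t\ge n$ is at most
\[
t_0^2n^{\eta-1}+C\sum_{t\ge n}t^{-1-\eta(p/2-1)}.
\]
This is less than one for large $n$. On the complementary event, $d_i(t)\ge t-m-t^{1-\eta}$ for all $i\in I$ and $t\ge n$.
\end{proof}

\end{document}
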